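\documentclass[10pt, leqno]{article}
\usepackage{geometry}
\usepackage{amsmath, amsthm, amssymb, titlesec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\titleformat{\section}[block]{\scshape\filcenter}{\thesection.}{3pt}{}
\titleformat{\subsection}[block]{\scshape\filcenter}{\thesubsection.}{3pt}{}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\tr}{\mathrm{tr}}

\title{\large{\textbf{ROTATIONAL SYMMETRY OF ANCIENT SOLUTIONS TO THE RICCI FLOW BY A DIMENSION COUNT}}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Brendle and Naff that a noncompact, strictly PIC2 ancient $\kappa$-solution of dimension $n \geq 4$ is rotationally symmetric. The Killing vector fields arise as the kernel of a linear map between two spaces of ancient solutions to linear heat equations. The dimensions of these spaces are estimated on the asymptotic cylinder. The proof uses neither the Neck Improvement Theorem nor any property of the Bryant soliton.
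\end{abstract}

\section{Introduction}

Perelman \cite{Per02} showed that a three-dimensional Ricci flow looks like an ancient $\kappa$-solution wherever its curvature is large. He conjectured that the Bryant soliton is the only such solution which is noncompact and positively curved. Brendle proved this for steady solitons in \cite{Bre13} and in general in \cite{Bre20}. The latter paper first classifies the rotationally symmetric solutions, and then uses the classification to show that every solution is rotationally symmetric. Bamler and Kleiner \cite{BK21} gave another proof of the second step.

In higher dimensions, the work of Hamilton \cite{Ham97}, Chen and Zhu \cite{CZ06a}, and Brendle \cite{Bre19} on positive isotropic curvature leads to the following class of singularity models.

\begin{definition}
Let $n \geq 4$. A Ricci flow $(M^n, g(t))$, $t \in (-\infty, 0]$, is called an ancient $\kappa$-solution if it is complete and nonflat, has bounded curvature, is $\kappa$-noncollapsed on all scales, and is both uniformly PIC and weakly PIC2.
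\end{definition}

Our goal is a simpler proof of the following result.

\begin{theorem}[Brendle and Naff \cite{BN23}]\label{main}
Every noncompact, strictly PIC2 ancient $\kappa$-solution of dimension $n \geq 4$ is rotationally symmetric.
\end{theorem}

Li and Zhang \cite{LZ22} classified the rotationally symmetric solutions. As explained in \cite{BN23}, the two results together give the following.

\begin{corollary}
Up to scaling, a noncompact ancient $\kappa$-solution is the Bryant soliton or a (possibly trivial) quotient of the shrinking round cylinder.
\end{corollary}

The proof in \cite{BN23} measures how far the flow is from being symmetric, and shows that this error decreases in time. We argue instead by linear algebra. If a vector field satisfies $\frac{\partial}{\partial t} V = \Delta V + \Ric(V)$, then $\mathcal L_V(g)$ satisfies the parabolic Lichnerowicz equation. We therefore have a linear map
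\[
\mathcal V \to \mathcal H, \qquad V \mapsto \mathcal L_V(g),
\]
where $\mathcal V$ and $\mathcal H$ are the spaces of ancient solutions to these two equations which grow at most like $(-t)^{\frac12 + \delta}$ and $(-t)^{\delta}$, respectively, for a small $\delta > 0$. By comparison with Perelman's asymptotic soliton, which is a cylinder, we show that
\[
\dim \mathcal V \geq \binom{n}{2} + n + 2, \qquad \dim \mathcal H \leq n + 4.
\]
The solution which generates scaling lies in $\mathcal H$ but not in the image of the map. Hence there are at least $\binom{n}{2} - 1$ independent Killing vector fields. This suffices, because $so(n)$ has no subalgebra of codimension one.

In Section 2, we state the background results and compare our argument with that of \cite{BN23}. In Section 3, we count the slowly growing solutions on the cylinder. The bound for $\dim \mathcal H$ is proved in Section 4. In Section 5, we bound $\dim \mathcal V$ and prove Theorem \ref{main}. Appendix A contains the identification of the asymptotic soliton.

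We end the introduction by describing the origin of the ideas we use. Producing Killing fields through the Lichnerowicz equation is Brendle's method \cite{Bre13, Bre14, Bre20}, and the modes on the cylinder were computed in \cite{Bre20, BN23}. Proposition \ref{vanishing} is a higher-dimensional version of the Vanishing Theorem of Bamler and Kleiner \cite[Theorem 9.8]{BK22}, and our use of it with a weight follows \cite{BK21, BK22}. Their proof depends on the three-dimensional estimate of Anderson and Chow \cite{AC05}. Haslhofer \cite{Has22} extended their argument to higher dimensions, but he did so by invoking rotational symmetry. We give a direct proof, in which solutions are compared with the Ricci tensor as in \cite{Bre14} and \cite[Appendix B]{BN23}. Our blow-down arguments are parabolic versions of the three circles method for harmonic functions of polynomial growth \cite{Din04, Xu16}. Finally, Bamler and Lai \cite{BL26} have recently studied general asymptotically cylindrical flows by a nonlinear mode analysis in a harmonic map heat flow gauge. Assuming nonnegative curvature operator, they classify those with a dominant linear mode. To our knowledge, the dimension count given here is new.

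\section{Preliminaries}

\subsection{Definitions and Background}

For an orthonormal four-frame $\{e_1, e_2, e_3, e_4\}$ and $\lambda, \mu \in [0,1]$, put $\varphi = (e_1 + i\mu e_2) \wedge (e_3 + i\lambda e_4)$. Weakly PIC2 means that $R(\varphi, \bar\varphi) \geq 0$ for all such $\varphi$, and strictly PIC2 means that $R(\varphi, \bar\varphi) > 0$. These conditions imply nonnegative and positive sectional curvature, respectively. Uniformly PIC means that $R(\varphi, \bar\varphi) \geq \alpha |\Rm| |\varphi|^2$ whenever $\lambda = \mu = 1$, for a fixed $\alpha > 0$.

We need the following part of the basic theory of ancient $\kappa$-solutions.

\begin{theorem}\label{background}
Let $(M, g(t))$ be a noncompact ancient $\kappa$-solution.
\begin{enumerate}
\item[(i)] We have $R > 0$, and Hamilton's trace Harnack inequality holds.
\item[(ii)] Either the sectional curvature is positive everywhere, or the universal cover is a shrinking round cylinder $S^{n-1} \times \mathbb R$.
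\item[(iii)] Given points $(x_k, t_k)$, let $Q_k = R(x_k, t_k)$. A subsequence of the pointed flows $(M, Q_k\, g(t_k + Q_k^{-1} t), x_k)$, $t \leq 0$, converges smoothly to a noncompact ancient $\kappa$-solution.
\end{enumerate}
\end{theorem}

The Harnack inequality is proved in \cite{Bre09}. For $n \geq 5$, (ii) and (iii) are Corollaries 6.7 and 6.15 in \cite{Bre19}. For $n = 4$, see Lemma 3.2 and Corollary 3.7 in \cite{CZ06a}. The pinching condition assumed there follows from the maximum principle \cite[Section 4]{CL23}. None of these results concerns symmetry.

\textbf{From now on, $(M, g(t))$ is a noncompact ancient $\kappa$-solution with positive sectional curvature.} We write $\tau = -t$, $\tau_k = -t_k$, and so on. Constants $C$ may depend on the solution.

Let $\ell > 0$ be Perelman's reduced distance from a fixed point at time $0$, and put
\[
w := 1 + \ell.
\]
The function $\ell$ is locally Lipschitz, and it is proper on $M \times I$ for each compact $I \subset (-\infty, 0)$. It satisfies $\min_M \ell(\cdot, t) \leq \frac n2$ and
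\begin{gather}
2 \frac{\partial \ell}{\partial \tau} + |\nabla \ell|^2 = R - \frac{\ell}{\tau}, \qquad |\nabla \ell|^2 + R \leq \frac{C\ell}{\tau} \qquad \text{almost everywhere}, \label{l1} \\
\Big(\frac{\partial}{\partial t} - \Delta\Big)(\tau \ell) \geq -\frac n2 \qquad \text{in the barrier sense}, \label{l2} \\
C^{-1} w(x,t) \leq 1 + \tau^{-1} d_{g(t)}(x, q)^2 \leq C w(x,t) \qquad \text{if } \ell(q,t) \leq \tfrac n2. \label{l3}
\end{gather}
See \cite[Section 7]{Per02}. The estimates require only the trace Harnack inequality, noncollapsing, and $|\Rm| \leq CR$; see \cite[Section 2]{MZ21}.

Let $\bar g(t) = 2(n-2)\tau\, g_{S^{n-1}} + dz \otimes dz$, $t < 0$, be the shrinking cylinder. Its scalar curvature is $\frac{n-1}{2\tau}$. The next statement is well known, and we recall its proof in Appendix A.

\begin{proposition}\label{blowdown}
Suppose that $t_k \to -\infty$ and $w(q_k, t_k)$ is bounded. After passing to a subsequence, the flows $\tau_k^{-1} g(\tau_k t)$, based at $(q_k, -1)$, converge smoothly to $(S^{n-1} \times \mathbb R, \bar g(t))$, $t \in (-\infty, 0)$. The functions $\ell(\cdot, \tau_k t)$ converge locally uniformly to $\frac{z^2}{4\tau} + \mathrm{constant}$.
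\end{proposition}

We refer to this procedure as \emph{blowing down at} $(q_k, t_k)$.

\subsection{The Parabolic Lichnerowicz Equation}

Let $D_t$ be the covariant time derivative, so that $D_t g = 0$, and let $\Rm(h)_{ik} = R_{ijkl} h^{jl}$. The equations $\frac{\partial}{\partial t} V = \Delta V + \Ric(V)$ for vector fields and $\frac{\partial}{\partial t} h = \Delta_L h$ for symmetric $(0,2)$-tensors can be written as
\begin{align}
D_t V &= \Delta V, \label{V} \\
D_t h &= \Delta h + 2\,\Rm(h). \label{H}
\end{align}
We record four standard facts.
\begin{enumerate}
\item[(a)] If $V$ solves \eqref{V}, then $|V|$ is a subsolution of the heat equation. Moreover, $h = \mathcal L_V(g)$ solves \eqref{H}, and $\frac{\partial}{\partial t} V = \mathrm{div}\, h - \frac12 \nabla \tr\, h$. Indeed, $Z := \mathrm{div}\, h - \frac12 \nabla \tr\, h$ equals $\Delta V + \Ric(V)$, and the variation formula for the Ricci tensor gives $-2\mathcal L_V(\Ric) = \Delta_L h - \mathcal L_Z(g)$. See \cite[Section 5]{Bre20}.
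\item[(b)] The tensors $\Ric$ and $g + 2(t+1)\Ric$ solve \eqref{H}.
\item[(c)] If $T$ is diagonal in an orthonormal basis $\{e_i\}$, then $\Rm(T)(e_1, e_1) = \sum_{i \geq 2} R_{1i1i} T_{ii}$. Nonnegative sectional curvature therefore allows us to apply the tensor maximum principle.
\item[(d)] On compact time intervals, a solution of polynomial growth is determined by its initial data. Smooth, compactly supported initial data give rise to bounded solutions.
\end{enumerate}
Both equations are linear and invariant under parabolic rescaling. When we rescale the flow, we may thus normalize a solution so that its pointwise norm is divided by any constant we choose. By interior estimates, locally uniformly bounded solutions on a convergent sequence of flows subconverge smoothly, up to and including the final time. The convergence extends to the initial time if the initial data converge smoothly. We often pass to subsequences without comment.

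\subsection{Comparison with the Proof of Brendle and Naff}

Both proofs start from the background above. They differ as follows.
\begin{enumerate}
\item We only consider exact, globally defined solutions of \eqref{V} and \eqref{H}. There is no notion of $\varepsilon$-symmetry, no gluing of approximate Killing fields, and no CMC foliation.
\item The Neck Improvement Theorem removes the non-decaying modes of \eqref{H} by a series of corrections to the vector fields. Here these modes are merely counted.
\item In \cite{BN23}, the cap is controlled by showing that it is close to the Bryant soliton. This requires a Type II blow-up, the classification theorems of \cite{Bre14} and \cite{LZ22}, and a continuity argument in time. We use Proposition \ref{vanishing} instead, and never need to know the shape of the cap.
\end{enumerate}

\section{Analysis of the Linear Equations on Shrinking Cylinders}

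On $(S^{n-1} \times \mathbb R, \bar g(t))$, we identify tensors at time $t$ with tensors at time $-1$ by $D_t$-parallel transport. This preserves norms. Equations \eqref{V} and \eqref{H} then take the form
\begin{equation}\label{cyl}
\frac{\partial u}{\partial t} = \frac{\partial^2 u}{\partial z^2} - \frac{1}{\tau} A u.
\end{equation}
Here $A = -\frac{1}{2(n-2)} \Delta_{S^{n-1}}$ for vector fields and $A = -\frac{1}{2(n-2)} \Delta_{S^{n-1}} - 2\,\Rm_{\bar g(-1)}$ for tensors, where $\Delta_{S^{n-1}}$ is the rough Laplacian of the unit sphere. In both cases, $A$ is a self-adjoint elliptic operator on a bundle over $S^{n-1}$. Choose an orthonormal basis of eigensections, $A S_j = a_j S_j$.

Let $H_m$ be the Hermite polynomial of degree $m$, so that $H_m'' - \frac y2 H_m' = -\frac m2 H_m$. The sections $H_m(z) S_j$ form an orthogonal basis of $L^2(S^{n-1} \times \mathbb R, e^{-z^2/4})$. We call the solution
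\[
\tau^{a_j + \frac m2} H_m(z/\sqrt\tau)\, S_j
\]
of \eqref{cyl} a \emph{mode of order} $a_j + \frac m2$. Let $E_\gamma$ be the finite-dimensional space spanned by the sections $H_m(z) S_j$ with $a_j + \frac m2 < \gamma$. Its elements are polynomials in $z$.

\begin{lemma}\label{liouville}
Suppose that $\gamma$ is not the order of a mode. Let $u$ solve \eqref{cyl} for $t \in I$, with $|u| \leq C \tau^\gamma (1 + z^2/\tau)^N$ for some $N$.
\begin{enumerate}
\item[(i)] If $I = (-\infty, -1]$, then $u$ is a linear combination of modes of order less than $\gamma$.
\item[(ii)] If $I = [-1, 0)$, then $u(-1)$ is orthogonal to $E_\gamma$.
\item[(iii)] If $I = (-\infty, 0)$, then $u = 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the coefficient
\[
c(\tau) = \int_{S^{n-1} \times \mathbb R} \big\langle u(\cdot, \sqrt\tau\, y, -\tau), H_m(y) S_j \big\rangle\, e^{-y^2/4}.
\]
Integration by parts gives $\tau c' = (a_j + \frac m2) c$, so that $c(\tau) = c(1) \tau^{a_j + \frac m2}$. By assumption, $|c(\tau)| \leq C\tau^\gamma$. If we can send $\tau \to \infty$, the coefficients of order greater than $\gamma$ vanish. If we can send $\tau \to 0$, those of order less than $\gamma$ vanish.
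\end{proof}

\begin{lemma}\label{count}
There exists $\delta \in (0, \frac12)$ with the following properties.
\begin{enumerate}
\item[(i)] For vector fields, no mode has order $\frac12 + \delta$, and $\dim E_{\frac12 + \delta} \geq \binom n2 + n + 2$.
\item[(ii)] For tensors, no mode has order $\delta$, and $\dim E_\delta = n + 4$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set of orders is discrete. It therefore suffices to count modes of order at most $\frac12$ in (i), and of order at most $0$ in (ii).

For (i), the field $\frac{\partial}{\partial z}$ has eigenvalue $0$, and contributes two modes, with $m = 0, 1$. The gradients of the first spherical harmonics have eigenvalue $\frac{1}{2(n-2)}$, and contribute $n$ modes. The Killing fields of $S^{n-1}$ have eigenvalue $\frac12$, and contribute $\binom n2$ modes.

For (ii), we decompose
\[
h = \omega\, g_{S^{n-1}} + \chi + (dz \otimes \xi + \xi \otimes dz) + \beta\, dz \otimes dz,
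\]
where $\chi$ is a tracefree tensor and $\xi$ is a one-form on $S^{n-1}$. The operator $A$ preserves the four summands, and $2\,\Rm_{\bar g(-1)}$ acts on them by the scalars $1$, $-\frac{1}{n-2}$, $0$, $0$. Hence $A$ is positive on the second summand. It is also positive on the third, since $S^{n-1}$ has no parallel one-forms.

On functions, the lowest eigenvalues of $-\Delta_{S^{n-1}}$ are $0$, $n-1$, and $2n$, and the first two have multiplicities $1$ and $n$. Thus $\beta$ contributes one mode. For $\omega$, the corresponding eigenvalues of $A$ are $-1$, $\frac{1}{2(n-2)} - \frac12$, and $\frac{2}{n-2}$. The first contributes three modes, with $m = 0, 1, 2$. The second contributes $n$ modes, with $m = 0$. The total is $n + 4$.
\end{proof}

We fix this $\delta$ for the rest of the paper.

\section{Ancient Solutions of the Parabolic Lichnerowicz Equation}

\begin{definition}
Let $\mathcal H$ be the space of solutions $h$ of \eqref{H} on $M \times (-\infty, -1]$ such that $|h| \leq C \tau^\delta w^2$ for some $C$.
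\end{definition}

To bound $\dim \mathcal H$, we must show that solutions cannot concentrate far from the region where the flow resembles $\bar g(t)$. This will follow from the next result.

\begin{proposition}\label{vanishing}
Let $h$ solve \eqref{H} for $t \in (-\infty, 0]$ on an arbitrary noncompact ancient $\kappa$-solution. If $|h| \leq R^2$, then $h = 0$.
\end{proposition}

\begin{proof}
Let $\Omega_\theta$ denote the set of spacetime points where $\Ric \geq \theta R g$.

\medskip
\textit{Step 1:} We claim that there exists $\theta > 0$ with the following property. If $P$ solves \eqref{H} and $P \leq R^2 g$ everywhere, then $P \leq \frac12 R^2 g$ outside $\Omega_\theta$.

If not, there are solutions $P_k \leq R^2 g$ for which the conclusion fails at points $(x_k, t_k) \notin \Omega_{1/k}$. We rescale and translate time so that $t_k$ becomes $-1$ and $R(x_k, t_k)$ becomes $\frac{n-1}{2}$. By Theorem \ref{background}, the flows subconverge to a quotient of $\bar g(t)$, $t \leq -1$. We pull everything back to the cylinder, with the base point in $\{z = 0\}$. After normalization, $P_k \leq (\tau^{-2} + o(1))\, g$ on compact sets, and $P_k$ has an eigenvalue greater than $\frac12$ at the base point.

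On the region $\{|z| \leq 20,\ 1 \leq \tau \leq 25\}$, consider the positive function
\[
b = \tfrac{1}{200}\, \tau^{-\frac32} (z^2 - 2\tau + 100).
\]
We have $b > \tau^{-2}$ where $|z| = 20$ or $\tau = 25$, and $b < \frac12$ at the base point. On the cylinder, $(\frac{\partial}{\partial t} - \Delta) b = \frac{3}{2\tau} b$ and $2\,\Ric \leq \frac1\tau \bar g$. So for large $k$ the tensor $T = bg - P_k$ is positive definite on the parabolic boundary, and
\[
(D_t - \Delta) T - 2\,\Rm(T) = \Big(\frac{\partial b}{\partial t} - \Delta b\Big) g - 2b\,\Ric > 0.
\]
The tensor maximum principle gives $T \geq 0$. This fails at the base point, and the claim follows.

\medskip
\textit{Step 2:} Let $\lambda \geq 0$ be the smallest number such that $h \leq \lambda \Ric$ on $\Omega_\theta$. It is finite because $|h| \leq R^2$ and $R$ is bounded. The solution $P = h - \lambda\Ric$ satisfies $P \leq R^2 g$ everywhere and $P \leq 0$ on $\Omega_\theta$. By Step 1, $2P$ has the same two properties. Iterating, we find that $P \leq 0$. Thus $h \leq \lambda\Ric$ everywhere.

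\medskip
\textit{Step 3:} Suppose that $\lambda > 0$. Then there are unit vectors $v_k$ at points $(x_k, t_k) \in \Omega_\theta$ with $h(v_k, v_k)/\Ric(v_k, v_k) \to \lambda$. For large $k$, we have $R^2 \geq h(v_k, v_k) \geq \frac12 \lambda\theta R$ at these points, so $R(x_k, t_k)$ is bounded above and away from zero. We may therefore take a limit based at $(x_k, t_k)$ without rescaling.

We obtain a noncompact ancient $\kappa$-solution and a solution $h$ of \eqref{H} on it with $|h| \leq R^2$. The tensor $T = \lambda\Ric - h$ is nonnegative and has a unit null vector $e_1$ at the base point $(x, 0)$. Since $\Ric > 0$ there, the limit has positive sectional curvature by Theorem \ref{background}(ii). In an eigenbasis of $T$ at $(x, 0)$,
\[
0 \geq (D_t T - \Delta T)(e_1, e_1) = 2 \sum_{i \geq 2} R_{1i1i} T_{ii}.
\]
Hence $T(x, 0) = 0$. Since $(\frac{\partial}{\partial t} - \Delta) \tr\, T = 2\langle \Ric, T\rangle \geq 0$, the strong maximum principle implies $T \equiv 0$. It follows that $\lambda R = \tr\, h \leq \sqrt n\, R^2$, so $R \geq \lambda/\sqrt n$ everywhere. This is impossible on an ancient solution, because $(\frac{\partial}{\partial t} - \Delta) R \geq \frac2n R^2$ forces $\inf R(\cdot, t) \leq \frac{n}{2\tau}$.

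We conclude that $\lambda = 0$, so $h \leq 0$. The same argument applies to $-h$.
\end{proof}

\begin{lemma}\label{far}
If $t_k \to -\infty$ and $w(x_k, t_k) \to \infty$, then $(\tau R w)(x_k, t_k) \to \infty$. Moreover, $\tau R w \geq \frac12$ on $M$ whenever $\tau$ is sufficiently large.
\end{lemma}

\begin{proof}
Choose $q_k$ with $\ell(q_k, t_k) \leq \frac n2$, and let $d_k = d_{g(t_k)}(x_k, q_k)$. By \eqref{l3}, we have $d_k^2/\tau_k \to \infty$ and $d_k^2 \leq C\tau_k w(x_k, t_k)$. Proposition \ref{blowdown} gives $\tau_k R(q_k, t_k) \to \frac{n-1}{2}$, so $R(q_k, t_k) d_k^2 \to \infty$. If $R(x_k, t_k) d_k^2$ were bounded along a subsequence, Theorem \ref{background}(iii) would give $R(q_k, t_k) \leq C R(x_k, t_k)$ along a further subsequence, a contradiction. This proves the first assertion. The second follows, since $\tau R \to \frac{n-1}{2}$ along any sequence on which $\tau \to \infty$ and $w$ is bounded.
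\end{proof}

We now introduce the weight
\[
\Phi := R^2 \sigma^{4 + 2\delta} = (\tau R w)^2\, \tau^\delta w^{2 + 2\delta}, \qquad \text{where } \sigma := \sqrt\tau\, w.
\]
Where $w$ is bounded, $\Phi$ is comparable to $\tau^\delta$. Where $w$ is large, we will see that $\sigma$ hardly increases on backward parabolic neighborhoods at the curvature scale, so that Proposition \ref{vanishing} applies.

\begin{lemma}\label{concentration}
Suppose that $t_k \to -\infty$, and that $h_k$ solves \eqref{H} with $|h_k| \leq \Phi$ on $M \times (-\infty, t_k]$. If $|h_k| \geq \frac12 \Phi$ at $(x_k, t_k)$, then $w(x_k, t_k)$ is bounded.
\end{lemma}

\begin{proof}
Suppose that $w_k := w(x_k, t_k) \to \infty$, and let $r_k = R(x_k, t_k)^{-\frac12}$. By Lemma \ref{far}, $r_k^2 = o(\tau_k w_k)$. Fix $L$, and consider a point
\[
(y, t) \in B_{g(t_k)}(x_k, L r_k) \times [t_k - L r_k^2, t_k].
\]
On this region, $R \leq C(L) r_k^{-2}$ by Theorem \ref{background}(iii). From \eqref{l1}, we obtain
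\[
|\nabla \sqrt w| \leq C\tau^{-\frac12}, \qquad \frac{\partial}{\partial\tau}(\sqrt\tau\, \ell) \leq \tfrac12 \sqrt\tau\, R.
\]
The first inequality gives $w(y, t_k) \leq (1 + o(1)) w_k$. Integrating the second, and using $\tau \leq \tau_k + L r_k^2 = o(\tau_k w_k)$, we find
\[
\sigma(y, t) \leq \sigma(y, t_k) + C(L)\sqrt\tau \leq (1 + o(1))\, \sigma(x_k, t_k).
\]
Consequently, $|h_k|/\Phi(x_k, t_k) \leq (1 + o(1)) (r_k^2 R)^2$ on this region, for each fixed $L$.

We rescale the flow by $r_k^{-2}$, divide the norm of $h_k$ by $\Phi(x_k, t_k)$, and pass to a limit. This produces a solution of \eqref{H} on a noncompact ancient $\kappa$-solution, with $|h| \leq R^2$ everywhere and $|h| \geq \frac12$ at the base point. This contradicts Proposition \ref{vanishing}.
\end{proof}

\begin{theorem}\label{upper}
We have $\dim \mathcal H \leq n + 4$.
\end{theorem}

\begin{proof}
Suppose that $\dim \mathcal H > n + 4 = \dim E_\delta$. Choose $(q_k, t_k)$ as in Proposition \ref{blowdown} such that the blow-down converges. Let $\phi_k$ be the corresponding embeddings of larger and larger parts of the cylinder into $M$. By linear algebra, there are nonzero $h_k \in \mathcal H$ such that
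\begin{equation}\label{orth}
\int_{\{|z| \leq 1\}} \langle \phi_k^* h_k(t_k), Y \rangle_{\bar g(-1)} = 0 \qquad \text{for all } Y \in E_\delta.
\end{equation}
For large $k$, the supremum of $|h_k|/\Phi$ over $M \times (-\infty, t_k]$ is finite by Lemma \ref{far}, and it is positive by (d). We normalize it to be $1$, and choose $(x_k, s_k)$ with $s_k \leq t_k$ at which $|h_k| \geq \frac12\Phi$. By Lemma \ref{concentration}, $w(x_k, s_k)$ is bounded. After passing to a subsequence, there are two cases.

\medskip
\textit{Case 1:} $s_k/t_k \to \infty$. We blow down at $(x_k, s_k)$ and divide the norm of $h_k$ by $|s_k|^\delta$. The rescaled time intervals $(-\infty, -t_k/s_k]$ exhaust $(-\infty, 0)$. In the limit, we obtain a nonzero solution on the cylinder with
\begin{equation}\label{limit_bound}
|h| \leq C\tau^\delta (1 + z^2/\tau)^5
\end{equation}
for all $t < 0$. This contradicts Lemma \ref{liouville}(iii).

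\medskip
\textit{Case 2:} $s_k/t_k$ is bounded. We blow down at $(q_k, t_k)$ using $\phi_k$, and divide the norm of $h_k$ by $\tau_k^\delta$. Since $w(q_k, s_k)$ and $w(x_k, s_k)$ are bounded, \eqref{l3} shows that $x_k$ stays at bounded rescaled distance from $q_k$. The limit $h$ is therefore nonzero, and it satisfies \eqref{limit_bound} for $t \leq -1$. By Lemma \ref{liouville}(i), $h(-1)$ is a nonzero element of $E_\delta$. Passing to the limit in \eqref{orth} with $Y = h(-1)$, we find that $h(-1)$ vanishes on $\{|z| \leq 1\}$. As $h(-1)$ is a polynomial in $z$, this is a contradiction.
\end{proof}

\section{Rotational Symmetry of Ancient $\kappa$-Solutions}

In this section, we put $\gamma := \frac12 + \delta < 1$ and $\Psi := \tau^\gamma w$.

\begin{definition}
Let $\mathcal V$ be the space of solutions $V$ of \eqref{V} on $M \times (-\infty, -1]$ such that $|V| \leq C\Psi$ for some $C$.
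\end{definition}

For vector fields, an explicit barrier takes the place of Lemma \ref{concentration}.

\begin{lemma}\label{barrier}
Let $V$ be a bounded solution of \eqref{V} on $M \times [t_0, -1]$. If $|V| \leq \Psi$ at time $t_0$, then $|V| \leq \tau_0^\gamma \big(n + \frac{\tau}{\tau_0} \ell\big)$ on $M \times [t_0, -1]$.
\end{lemma}

\begin{proof}
By \eqref{l2}, the function $\tau_0^{\gamma - 1}\big(\tau_0 + \tau\ell + \frac n2 (t - t_0)\big)$ is a supersolution of the heat equation. It is proper, and it equals $\Psi$ at time $t_0$. By the maximum principle, it is an upper bound for $|V|$.
\end{proof}

\begin{theorem}\label{lower}
We have $\dim \mathcal V \geq \binom n2 + n + 2$.
\end{theorem}

\begin{proof}
Let $d = \dim E_\gamma$. By Lemma \ref{count}, it suffices to show that $\dim \mathcal V \geq d$. Choose $(q_k, t_k)$ and $\phi_k$ as in the proof of Theorem \ref{upper}, and fix a smooth, compactly supported function $\eta(z) \geq 0$ with $\eta(0) > 0$. For $Y \in E_\gamma$, let $V_k[Y]$ be the bounded solution of \eqref{V} on $M \times [t_k, -1]$ with initial data $\tau_k^{\delta} (\phi_k)_*(\eta Y)$. The initial data have pointwise norm $(1 + o(1))\, \tau_k^\gamma |\eta Y|$.

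For large $k$, these solutions form a $d$-dimensional space, which we equip with the norm
\[
\|V\| := \sup_{M \times [t_k, -1]} |V|/\Psi.
\]
By Auerbach's lemma, it has a basis $V_k^{(1)}, \dots, V_k^{(d)}$ of unit vectors such that $\|\sum_a c_a V_k^{(a)}\| \geq \max_a |c_a|$ for all $c \in \mathbb R^d$. Along a subsequence, $V_k^{(a)}$ converges locally smoothly to some $V^{(a)} \in \mathcal V$.

Suppose that the limits $V^{(a)}$ are linearly dependent. Then there are solutions $V_k = V_k[Y_k]$ with $\|V_k\| = 1$ which converge to zero locally uniformly on $M \times (-\infty, -1]$. Choose $(x_k, s_k) \in M \times [t_k, -1]$ at which $|V_k| \geq \frac12\Psi$. After passing to a subsequence, there are again two cases.

\medskip
\textit{Case 1:} $t_k/s_k \to \infty$. Define $\Lambda > 1$ by $\Lambda^{\gamma - 1} = \frac14$. For large $k$, we can apply Lemma \ref{barrier} with $t_0 = \Lambda s_k$. At the point $(x_k, s_k)$, this gives
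\[
\tfrac12 (1 + \ell) \leq n\Lambda^\gamma + \tfrac14 \ell.
\]
Hence $w(x_k, s_k)$ is bounded. Since $V_k \to 0$ locally uniformly, the points $(x_k, s_k)$ leave every compact set, so $s_k \to -\infty$. We blow down at $(x_k, s_k)$ and divide the norm of $V_k$ by $|s_k|^\gamma$. The rescaled time intervals exhaust $(-\infty, 0)$. The limit is a nonzero solution on the cylinder with $|V| \leq C\tau^\gamma(1 + z^2/\tau)$ for all $t < 0$. This contradicts Lemma \ref{liouville}(iii).

\medskip
\textit{Case 2:} $t_k/s_k$ is bounded. Since $|V_k| \leq \Psi$ at time $t_k$, the sequence $Y_k$ is bounded in $E_\gamma$. Since $\sup_M |V_k|$ is nonincreasing in $t$, we also have
\[
\tfrac12 |s_k|^\gamma \leq |V_k|(x_k, s_k) \leq C\tau_k^\gamma \sup |\eta Y_k|.
\]
Thus a subsequence of $Y_k$ converges to some $Y \neq 0$. We blow down at $(q_k, t_k)$ using $\phi_k$, and divide the norm of $V_k$ by $\tau_k^\gamma$. The limit is a solution on the cylinder for $t \in [-1, 0)$, with $V(-1) = \eta Y$ and $|V| \leq C\tau^\gamma(1 + z^2/\tau)$. By Lemma \ref{liouville}(ii), $\int \eta |Y|^2 e^{-z^2/4} = 0$. As $Y$ is a nonzero polynomial in $z$, this is a contradiction.
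\end{proof}

\begin{lemma}\label{map}
The formula $V \mapsto \mathcal L_V(g)$ defines a linear map $\mathcal V \to \mathcal H$ which is not surjective.
\end{lemma}

\begin{proof}
Let $V \in \mathcal V$. Given $(x, t)$, put $r = (\tau/w(x,t))^{\frac12}$. By \eqref{l1}, the functions $\tau$ and $w$ are comparable to their values at $(x, t)$ throughout $B_{g(t)}(x, r) \times [t - r^2, t]$, and $|\Rm| \leq Cr^{-2}$ there. The interior gradient estimate gives
\[
|DV| \leq Cr^{-1}\Psi = C\tau^\delta w^{\frac32}
\]
at $(x, t)$. In view of (a), this shows that $\mathcal L_V(g) \in \mathcal H$.

By (b) and the bound $\tau R \leq Cw$, the tensor $g + 2(t+1)\Ric$ lies in $\mathcal H$. If it were in the image, we would have $\mathcal L_V(g) = g$ at time $-1$, and hence $V(R) = -R$. Along an integral curve of $-V$, this gives $\frac{d}{ds}|V|^2 = -|V|^2$ and $\frac{d}{ds} R = R$. By the first identity, the curve exists for all $s \geq 0$. By the second, $R$ is unbounded along it, a contradiction.
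\end{proof}

We need two classical facts about a complete noncompact manifold of positive sectional curvature. Its isometry group is compact \cite[Section 6]{CG72}. It carries a smooth exhaustion function with positive definite Hessian, and in particular it is diffeomorphic to $\mathbb R^n$ \cite{GW76}.

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{upper}, Theorem \ref{lower}, and Lemma \ref{map}, the kernel of the map $\mathcal V \to \mathcal H$ has dimension at least
\[
\binom n2 + n + 2 - (n + 3) = \binom n2 - 1.
\]
By (a), the elements of the kernel are independent of time. So the group $G$ of common isometries of the metrics $g(t)$, $t \leq -1$, is a compact Lie group of dimension at least $\binom n2 - 1$. By the uniqueness of complete Ricci flows with bounded curvature \cite{CZ06b}, $G$ preserves $g(t)$ for all $t \leq 0$.

Average a strictly convex exhaustion function of $(M, g(-1))$ over $G$. The unique minimum point $o$ of the average is fixed by $G$. The action of $G$ on $T_oM$ is faithful, so the Lie algebra $\mathfrak g$ of $G$ is a subalgebra of $so(n)$ of codimension at most one. If the codimension were one, $\mathfrak g$ would act on the line $\mathfrak g^\perp$ by skew-symmetric maps, hence trivially. This line would then be central in $so(n)$, which is impossible. Therefore $G$ contains $SO(n)$.

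For each $t$, there is a ray in $(M, g(t))$ starting at $o$. Since $G$ acts transitively on directions at $o$, every geodesic from $o$ is a ray. Thus $\exp_o$ is an $SO(n)$-equivariant diffeomorphism, and in polar coordinates $g(t) = dr \otimes dr + \psi(r, t)^2 g_{S^{n-1}}$. This proves Theorem \ref{main}.
\end{proof}

\begin{remark}
The isotropic curvature conditions enter only through Theorem \ref{background} and the sign of the sectional curvature. Theorem \ref{background} holds for Perelman's three-dimensional $\kappa$-solutions \cite[Section 11]{Per02}, and Lemma \ref{count} is valid for $n = 3$. So the same argument proves the symmetry theorem of \cite{Bre20}.
\end{remark}

\appendix

\section{The Asymptotic Soliton}

\begin{proof}[Proof of Proposition \ref{blowdown}]
\textit{Step 1:} We use Perelman's theorem on asymptotic solitons (\cite[Section 11.2]{Per02}, \cite[Chapter 9]{MT07}; see \cite[Section 2]{MZ21} for our curvature assumptions). It states that the rescaled flows and reduced distances subconverge for $t \in (-\infty, 0)$ to a nonflat flow and a smooth function $\bar\ell$. Moreover, $\Ric + D^2\bar\ell = \frac{1}{2\tau} g$ on the limit, and $\tau^{-\frac n2} e^{-\bar\ell}$ solves the conjugate heat equation.

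By Theorem \ref{background}(iii), the limit is a noncompact ancient $\kappa$-solution on each interval $(-\infty, t]$ with $t < 0$. A complete shrinking gradient soliton with positive sectional curvature is compact \cite{MW17}. By Theorem \ref{background}(ii), the limit is therefore a quotient $(S^{n-1} \times \mathbb R)/\Gamma$ of a shrinking cylinder.

On the cover, the soliton equation shows that the metric is $\bar g(t)$ and that $\bar\ell = \frac{(z - z_0(\tau))^2}{4\tau} + c(\tau)$. The conjugate heat equation says that $\tau^{-\frac12} e^{-\bar\ell}$ solves the one-dimensional heat equation in $(z, \tau)$. Its mass and center of mass are conserved, so $c$ and $z_0$ are constant. We may assume $z_0 = 0$. Since $\Gamma$ preserves $\bar\ell$, it is a finite subgroup of $O(n) \times \{\pm 1\}$.

\medskip
\textit{Step 2:} It remains to show that $\Gamma$ is trivial. No element of $\Gamma$ reverses $z$, since otherwise the image of $\{z = 0\}$ would give a closed one-sided hypersurface in $M \cong \mathbb R^n$. So the limit is $N \times \mathbb R$, where $N = S^{n-1}/\Gamma$.

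Let $f$ be a strictly convex exhaustion function on $(M, \tau_k^{-1} g(t_k))$, and let $\rho$ be the distance from its minimum point $p$. By convexity, $\nabla f$ makes an acute angle with every geodesic issuing from $p$. Hence $\rho$ increases strictly from $0$ to $\infty$ along each nonconstant flow line of $\nabla f$. Each sphere $\{\rho = s\}$, $s > 0$, is therefore homeomorphic to a regular level set of $f$, and thus to $S^{n-1}$.

Let $L_0 = 10\,\mathrm{diam}(N)$ and $L \gg L_0$. For large $k$, there is a region which is as close as we like to $N \times [-L, L]$ and does not contain $p$. Each of its slices separates $M \cong \mathbb R^n$, and we may assume that $p$ lies on the side of $z = -L$. Every minimizing geodesic from $p$ to a point of $N \times [-L_0, L_0]$ crosses a long part of this region, and so arrives almost parallel to $\frac{\partial}{\partial z}$. Thus $\rho$ is increasing in $z$ on $N \times [-L_0, L_0]$, with slope close to $1$. The level set of $\rho$ through a point of $N \times \{0\}$ then has a component which is a graph over $N$. Consequently, $N$ is homeomorphic to $S^{n-1}$, and $\Gamma$ is trivial.
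\end{proof}

\end{document}
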